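\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
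\DeclareMathOperator{\vol}{vol}

\title{Serre's problem on Brauer symbols without sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sofos's asymptotic formula for the number of vanishing specialisations of a sum of quaternion symbols in many variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1990 Serre \cite{Se} asked how often a class $\alpha=\sum_{i=1}^r(f_i,g_i)$ in $\mathrm{Br}_2(\Q(T_1,\ldots,T_n))$ specialises to zero. Here the $f_i,g_i$ are non-zero integer polynomials, and the quantity to be estimated is
\[
N_\alpha(X)=\#\Big\{t\in\Z^n\cap[-X,X]^n:\ \prod_{i=1}^rf_i(t)g_i(t)\neq0,\ \ \sum_{i=1}^r(f_i(t),g_i(t))=0\Big\}.
\]
His large sieve bound is $N_\alpha(X)\ll X^n(\log X)^{-\Delta(\alpha)}$, where $2\Delta(\alpha)$ counts the irreducible components of the ramification locus of $\alpha$.

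Particular families of conics were treated by Hooley \cite{Ho}, Guo \cite{Gu} and Friedlander--Iwaniec \cite{FI}, and a geometric theory was built by Loughran \cite{Lo}, Loughran--Smeets \cite{LS} and Loughran--Rome--Sofos \cite{LRS}. Recently Sofos \cite[Theorem 1.1]{So} gave an asymptotic formula for every $r$, provided that there are enough variables. The purpose of this paper is to prove his theorem in a simpler way.

\begin{theorem}\label{t:main}
Let $n,d,r$ be positive integers with $n>d2^{d+1}r+2r$. Suppose that $f_1,g_1,\ldots,f_r,g_r\in\Z[T_1,\ldots,T_n]$ have degree $d$ and that their leading forms are a non-singular system. Then there is $c>0$, depending on the polynomials, such that for $X\geq2$
\begin{equation}\label{e:main}
N_\alpha(X)=\sigma(\alpha)\frac{X^n}{(\log X)^r}+O\Big(\frac{X^n}{(\log X)^{r+c}}\Big),
\end{equation}
with $\sigma(\alpha)$ as in Remark \ref{r:constant}.
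\end{theorem}

Non-singular means that the Jacobian matrix of the $2r$ forms has rank $2r$ at each of their common zeros in $\mathbb C^n\setminus\{0\}$. In this situation $\Delta(\alpha)=r$; see \cite[Remark 1.3]{So}.

\begin{remark}[Earlier work]
Before \cite{So}, the circle method had been used to pass from linear to polynomial arguments by Destagnol--Lyczak--Sofos \cite{DLS}, when all $g_i$ equal one constant, and by Da Silva \cite{DS}, for a family of conics. Chan--Koymans--Rome \cite{CKR} counted the simultaneous vanishing of several symbols with monomial entries. We know of no earlier proof of Theorem \ref{t:main} other than that in \cite{So}, with which ours is compared in \S\ref{s:reprise}.
\end{remark}

\begin{remark}[The constant]\label{r:constant}
Write $(\cdot,\cdot)_v$ for the Hilbert symbol at a place $v$ of $\Q$. Then
\[
\sigma(\alpha)=\frac1{(d\pi)^r}\sum_{\cA\subset\{1,\ldots,r\}}\sigma_\infty(\cA)\prod_p\frac{\sigma_p(\cA)}{(1-1/p)^r},
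\qquad
\sigma_v(\cA)=\int\prod_{i\in\cA}(f_i(t),g_i(t))_v\dd t .
\]
The integral runs over the $t$ in $[-1,1]^n$ (for $v=\infty$) or in $\Z_p^n$ (for $v=p$) that satisfy $\prod_{i=1}^r(f_i(t),g_i(t))_v=1$. We use Haar probability measure on $\Z_p^n$ and, as in the computation in \cite[\S5.1]{So}, Lebesgue measure on $[-1,1]^n$. Absolute convergence of the Euler products is part of the proof.
\end{remark}

\subsection{Interlude}\label{s:interlude}
The arithmetic content of Theorem \ref{t:main} is an equidistribution statement with no polynomials in it. Put $R=2r$, and for a vector $x$ of length $R$ write $x_i'=x_{r+i}$. Let
\[
\chi_{i,v}(x)=(x_i,x_i')_v,\qquad K_v=\Big\{x\in(\Q_v^*)^R:\prod_{i=1}^r\chi_{i,v}(x)=1\Big\},
\]
and let $K$ be the set of $\nu\in\Z^R$ that lie in every $K_v$. By the local-global principle for $\mathrm{Br}\,\Q$, the function $N_\alpha(X)$ counts the $t$ for which $F(t)\in K$, where $F=(f_1,\ldots,f_r,g_1,\ldots,g_r)$.

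Call $x\in\Z_p^R$ \emph{bad} if $p^2\mid x_1\cdots x_R$, and \emph{good} otherwise. For odd $p$ and good $x$ we have
\begin{equation}\label{e:local}
\chi_{i,p}(x)=\leg{x_i'}p\ \text{ if }p\mid x_i,\qquad
\chi_{i,p}(x)=\leg{x_i}p\ \text{ if }p\mid x_i',\qquad
\chi_{i,p}(x)=1\ \text{ otherwise}.
\end{equation}
At most one of these $r$ symbols is non-trivial, so such an $x$ lies in $K_p$ exactly when all of them equal $1$. Let $\lambda_\infty$ be Lebesgue measure restricted to $K_\infty$, and let $\lambda_p$ be $(1-1/p)^{-r}$ times Haar measure restricted to $K_p\cap\Z_p^R$. The set where $v_p(x_1\cdots x_R)=1$ has Haar measure $(1-1/p)^RR/p$, and for odd $p$ half of it lies in $K_p$. Hence, for odd $p$,
\begin{equation}\label{e:wp}
w_p:=\lambda_p(\text{good})=\Big(1-\frac1p\Big)^r\Big(1+\frac rp\Big)=1+O(p^{-2}),\qquad w_p\leq 1,\qquad\lambda_p(\text{bad})\ll p^{-2}.
\end{equation}
Therefore $\lambda=\prod_v\lambda_v$ is a measure on $\Omega=\R^R\times\Zh^R$, where $\Zh=\prod_p\Z_p$. By Borel--Cantelli, almost every $x=(x_v)\in\Omega$ is bad at only finitely many primes, and then $\chi_i(x)=\prod_v\chi_{i,v}(x_v)$ is a finite product. We compare the two measures
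\[
\rho=\prod_{i=1}^r(1+\chi_i)\cdot\lambda\qquad\text{and}\qquad
\rho_Y=\frac{(\pi\log Y)^r}{Y^R}\sum_{\nu\in K}\delta_{(\nu/Y,\,\nu)}
\]
on $\Omega$, where $\delta_x$ is the unit mass at $x$. A \emph{box} is a product of intervals.

\begin{theorem}\label{t:equi}
Let $Y\geq3$, $1\leq q\leq\log Y$ and $a\in\Z^R$. Let $\cB$ be a box inside a fixed bounded subset of $\R^R$, and put $U=\cB\times(a+q\Zh^R)$. Then
\[
\rho_Y(U)=\rho(U)+O\big(q(\log Y)^{-1/2}\big),
\]
where the implied constant depends only on $r$ and the bounded set.
\end{theorem}

\subsection{Reprise}\label{s:reprise}
In \cite{So} all vectors are sorted into classes to a single modulus $W$, divisible by every prime up to some $z$. As $W$ is exponentially large in $z$, this keeps $z$ small. The vectors of $K$ that are bad at a prime above $z$ must then be bounded without losing logarithms, and a geometric-large sieve for lopsided boxes is developed for that purpose.\footnote{The size of $W$ is a real constraint: \cite[Proposition 3.8]{So} requires $W\ll\log X$, whereas the parameters chosen in \cite[\S4]{So} give $W=X^{1/2+o(1)}$. This difficulty does not arise here.} We proceed differently.

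\begin{enumerate}
\item Each vector gets its own modulus, made from $q$ and the primes at which that vector is bad. The modulus may be a large power of $\log Y$, and the vectors needing a larger one are discarded by trivial counting. No sieve is required.
\item The resulting cells partition $\Omega$ as well as $K$. On a cell the count is a character sum, and its main term is the $\rho$-measure of the cell. So there are no truncated $p$-adic densities to estimate.
\item $N_\alpha(X)$ is essentially the integral of the Hardy--Littlewood density against $\rho_Y$, and we approximate this density by a step function. This replaces the averaging theorem \cite[Theorem 2.4]{DLS} and the Brudnyi--Ganzburg inequality, both used in \cite{So}.
\end{enumerate}

Several ingredients are borrowed. The plan of combining character sums with the circle method is that of \cite{DLS,DS,So}. The character expansion and its two main terms come from \cite{FI}, in the tradition of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}, and the factors $1+\epsilon_i$ below appear in \cite[\S3]{So}. Large square factors and common factors are removed trivially in \cite[\S2.1]{CKR}. The measure $\rho$ is an affine version of the Tamagawa measures in \cite{Lo,LRS}.

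Apart from textbook facts, we quote only the estimates from \cite{FI} in Lemma \ref{l:FI}, which \cite{So} also uses, and Weyl's inequality.

\subsection{Other systems of polynomials}
Let $F$ be a system of $R$ integer polynomials of degree $d$ in $n$ variables, with leading forms $F^\natural$. Write $\e(z)=\exp(2\pi iz)$. For $\theta\in(\Q/\Z)^R$ of order $q(\theta)$ put
\[
G(\theta)=q(\theta)^{-n}\sum_{t\md{q(\theta)}}\e(\theta\cdot F(t)),\qquad
\fS(x)=\sum_\theta G(\theta)\e(-\theta\cdot x)\quad(x\in\Zh^R).
\]
Let $\mathcal R_X(\nu)$ be the number of $t\in\Z^n\cap[-X,X]^n$ with $F(t)=\nu$.

\begin{definition}[tame system]\label{d:tame}
The system $F$ is \emph{tame} if there is $\eta\in(0,1]$ such that the following hold for all real $H,X\geq1$.
\begin{itemize}
\item[(a)] $\sum_{q(\theta)>H}|G(\theta)|\ll H^{-\eta}$.
\item[(b)] The image under $F^\natural$ of Lebesgue measure on $[-1,1]^n$ has a bounded, compactly supported density $\fJ$, and $\sum_{\mathcal C}(\sup_{\mathcal C}\fJ-\inf_{\mathcal C}\fJ)\ll H^{R-\eta}$, where $\mathcal C$ runs over the closed cubes of the grid $H^{-1}\Z^R$.
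\item[(c)] $\sum_{\nu\in\Z^R}\big|\mathcal R_X(\nu)-X^{n-dR}\fJ(\nu/X^d)\fS(\nu)\big|\ll X^{n-\eta}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:tame}
If $F=(f_1,\ldots,f_r,g_1,\ldots,g_r)$ is tame, then \eqref{e:main} holds with $c=\eta/(8r+6)$.
\end{theorem}

The strong Hardy--Littlewood systems of \cite{DLS} are tame (Lemma \ref{l:strong}), so this also gives the more general \cite[Theorem 1.9]{So}. In \cite{So}, Theorem \ref{t:main} is deduced from that result by quoting \cite[Corollary 2.6]{DLS}. We prove what is needed instead, in \S\S\ref{s:linear}--\ref{s:higher}. These two subsections replace only that citation.

\section{Character sums}\label{s:char}

In this section and the next, $Y$ is large and $L=\log Y$. We write $h=\mu^2/\tau$, where $\mu$ is the M\"obius function and $\tau$ is the divisor function. Vectors are multiplied and compared coordinatewise, and $\pr x=|x_1\cdots x_R|$.

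\begin{lemma}[Friedlander--Iwaniec {\cite[Corollary 2 and Lemma 2]{FI}}]\label{l:FI}
Let $x,y\geq2$, $C>0$ and $\gcd(b,Q)=1$.
\begin{itemize}
\item[(i)] With $c_Q=(\phi(Q)/\pi Q)^{1/2}\prod_{p\nmid Q}(1+\frac1{2p})(1-\frac1p)^{1/2}$ we have
\[
\sum_{\substack{k\leq x\\k\equiv b\md Q}}h(k)=\frac{c_Q\,x}{\phi(Q)\sqrt{\log x}}\Big(1+O\Big(\frac{(\log\log3Q)^{3/2}}{\log x}\Big)\Big)+O_C\Big(\frac{Qx}{(\log x)^C}\Big).
\]
\item[(ii)] If $l>1$ is odd and square-free, and $D,Q,l$ are pairwise coprime, then
\[
\sum_{\substack{k\leq x,\ \gcd(k,D)=1\\k\equiv b\md Q}}h(k)\leg kl\ll_C\frac{\tau(D)Qlx}{(\log x)^C}.
\]
\item[(iii)] If $a_k,b_l$ are bounded by $1$ and supported on odd square-free integers, then
\[
\sum_{k\leq x}\sum_{l\leq y}a_kb_l\leg kl\ll(xy^{5/6}+x^{5/6}y)(\log3xy)^{7/6}.
\]
\end{itemize}
\end{lemma}

For the rest of the section $A,C\geq1$ are arbitrary constants, and $Q\leq L^A$ is a multiple of $8$. Implied constants depend only on $r,A,C$. All the cancellation that we need is in the next lemma.

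\begin{lemma}\label{l:osc}
Let $x,y\in[1,Y]$ satisfy $\max(x,y)\geq\sqrt Y$, and let $I\subset(1,x]$ and $J\subset(1,y]$ be intervals. Suppose that $|\Phi(k,l)|\leq1$ and that $\Phi$ has period $Q$ in each variable. Then for $D$ coprime to $Q$,
\[
\sum_{\substack{k\in I,\ l\in J\\\gcd(kl,DQ)=1}}\Phi(k,l)h(kl)\leg lk\ll\tau(D)xyL^{-C}.
\]
\end{lemma}

\begin{proof}
Since $C$ is arbitrary, we may fix $k$ and $l$ modulo $Q$ and drop $\Phi$. By quadratic reciprocity the summand is then $\pm h(k)h(l)(\frac kl)$ with a constant sign, and by symmetry we may assume that $x\geq y$. If $y\geq L^{6C+12}$, apply Lemma \ref{l:FI}(iii). Otherwise apply Lemma \ref{l:FI}(ii), with exponent $A+7C+12$, to the sum over $k$ for each square-free $l$, noting that $\log x\geq L/2$.
\end{proof}

Now let $b\in\N^R$ have coordinates coprime to $Q$, let $y\in[0,Y]^R$, and put
\begin{equation}\label{e:wQ}
w(Q)=(Q\phi(Q))^{-r}\prod_{p\nmid Q}w_p\leq\phi(Q)^{-R}.
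\end{equation}
We write $\sum_m^*$ for a sum over $m\in\N^R$ with $m\leq y$ and $m\equiv b\md Q$.

\begin{lemma}\label{l:mean}
We have
\[
\sideset{}{^*}\sum_mh(\pr m)=\frac{w(Q)\pr y}{(\pi L)^r}\big(1+O(L^{-1/2})\big)+O(Y^RL^{-C}).
\]
\end{lemma}

\begin{proof}
The claim is trivial unless every $y_j$ exceeds $YL^{-C}$. Write $h(\pr m)=\sum_{sk=m}\psi(s)h(k_1)\cdots h(k_R)$, where $\psi$ is the multiplicative function on $\N^R$ whose generating series at each prime is
\[
\Big(1+\frac{z_1+\cdots+z_R}2\Big)\prod_{j=1}^R\Big(1+\frac{z_j}2\Big)^{-1}.
\]
This series has no linear terms and converges absolutely for $|z_j|\leq1$, so $\sum_s|\psi(s)|\pr s^{-2/3}<\infty$. Thus the terms with $\pr s>L^{3C}$ contribute $O(Y^RL^{-C})$. In the other terms $\pr s$ is coprime to $Q$ and $\log(y_j/s_j)=L+O(\log L)$. By Lemma \ref{l:FI}(i), the sum over $k_j$ equals
\[
\frac{c_Q\,y_j}{\phi(Q)s_j\sqrt L}\big(1+O(L^{-1/2})\big).
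\]
Multiply these together and complete the sum over $s$, which becomes
\[
\sum_{\gcd(\pr s,Q)=1}\frac{\psi(s)}{\pr s}=\prod_{p\nmid Q}\Big(1+\frac rp\Big)\Big(1+\frac1{2p}\Big)^{-R}\asymp1.
\]
The product of this with $(c_Q/\phi(Q))^R$ is $\pi^{-r}w(Q)$.
\end{proof}

\begin{proposition}\label{p:cell}
Let $u\in\Z^R$ satisfy $8\pr u\mid Q$, and put $\epsilon_i=\prod_{v\mid Q\infty}\chi_{i,v}(ub)$. The number of $m$ in $\sum^*_m$ such that $\pr m$ is square-free and $um\in K_p$ for all $p\nmid Q$ is
\[
\frac{w(Q)\pr y}{(\pi L)^r}\Big(\prod_{i=1}^r(1+\epsilon_i)+O(L^{-1/2})\Big)+O(Y^RL^{-C}).
\]
\end{proposition}

\begin{proof}
By \eqref{e:local} the number in question is $\sum_m^*h(\pr m)S_1\cdots S_r$, where
\[
S_i=\sum_{kl=m_i}\ \sum_{k'l'=m_i'}\leg{u_i'm_i'}k\leg{u_im_i}{k'}.
\]
In view of Lemma \ref{l:mean}, it suffices to replace the $S_i$ by $1+\epsilon_i$, one at a time. Fix the coordinates of $m$ other than $m_i,m_i'$, and let $D$ be their product. The product of $h(D)$ with the factors of index other than $i$ is at most $2^r$ in size, and $\tau(D)$ sums to $O((YL)^{R-2})$ over the fixed coordinates. So it is enough to show, for every $C$, that
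\begin{equation}\label{e:pair}
\sideset{}{^*}\sum_{\substack{m_i,m_i'\\\gcd(m_im_i',D)=1}}h(m_im_i')(S_i-1-\epsilon_i)\ll\tau(D)Y^2L^{2-C}.
\end{equation}

Put $\Lambda=\min(k,l')$ and $\Lambda'=\min(k',l)$, and consider first the terms of $S_i$ with $\Lambda=\Lambda'=1$. When $m_i,m_i'>1$ there are two of them. The term $k=k'=1$ equals $1$. For square-free $m_im_i'$, the term $l=l'=1$ equals
\[
\prod_{p\nmid Q}\chi_{i,p}(um)=\prod_{v\mid Q\infty}\chi_{i,v}(um)=\epsilon_i,
\]
by \eqref{e:local}, Hilbert's product formula, and the fact that each $m_j/b_j$ is a square in $\Q_v$ for $v\mid Q\infty$. These two terms cancel $1+\epsilon_i$. When $m_i=1$ or $m_i'=1$, every term has $\Lambda=\Lambda'=1$, and such pairs contribute $O(Y)$ to \eqref{e:pair}.

It remains to bound the terms with $\max(\Lambda,\Lambda')>1$. By reciprocity each has the shape
\[
\Phi(k,l,k',l')\,h(klk'l')\leg{l'}k\leg l{k'},\qquad\gcd(klk'l',DQ)=1,
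\]
where $\Phi$, which includes the congruence conditions, is bounded by $1$ and has period $Q$ in each variable. We split these terms into three ranges. In each range we sum first over the pair shown, keeping the other two variables fixed:
\[
\begin{array}{lll}
\Lambda>1,\ \Lambda'\leq\sqrt Y:&\quad1<k\leq y_i/l,&\quad1<l'\leq y_i'/k';\\[2pt]
\Lambda>1,\ \Lambda'>\sqrt Y:&\quad\sqrt Y<l\leq y_i/k,&\quad\sqrt Y<k'\leq y_i'/l';\\[2pt]
\Lambda=1,\ \Lambda'>1:&\quad1<l\leq y_i/k,&\quad1<k'\leq y_i'/l'.
\end{array}
\]
Call the fixed variables $s,s'$. In every case $\min(s,s')\leq\sqrt Y$ if the inner sum is non-empty. Hence Lemma \ref{l:osc} applies with $Y/s$, $Y/s'$, $Dss'$ in place of $x,y,D$, and the total is
\[
\ll\sum_{s,s'\leq Y}h(ss')\tau(Dss')\frac{Y^2}{ss'}L^{-C}\ll\tau(D)Y^2L^{2-C}.\qedhere
\]
\end{proof}

\section{Equidistribution}\label{s:equi}

Here we prove Theorem \ref{t:equi}. After replacing $Y$ by a constant multiple and rescaling $\cB$, we may assume that $\cB\subset[-1,1]^R$. The faces of a box have $\rho$-measure zero and contain $O(Y^{R-1})$ of the points $\nu/Y$. By inclusion-exclusion we may therefore assume that $\cB$ has a vertex at the origin. It then lies in one orthant; let $z_1,\ldots,z_R\leq1$ be its side lengths.

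\subsection{The cells}
Let $\mathcal U$ be the set of integer vectors $u$ in the interior of that orthant such that $v_p(\pr u)\neq1$ for all $p\nmid2q$. Then
\begin{equation}\label{e:rankin}
\sum_{u\in\mathcal U}\pr u^{-2/3}=\prod_{p\mid2q}(1-p^{-2/3})^{-R}\prod_{p\nmid2q}\big(1+O(p^{-4/3})\big)\ll q.
\end{equation}
For $u\in\mathcal U$ put $Q=8q\pr u$, and let $b\in\{1,\ldots,Q\}^R$ have coordinates coprime to $Q$. Define the \emph{cell}
\[
\Omega_{u,b}=\big\{x\in\Omega:\ x_\infty\in\cB,\quad x_p\in u(b+Q\Z_p^R)\text{ for }p\mid Q,\quad x_p\text{ is good for }p\nmid Q\big\}.
\]
Suppose that $x\in\cB\times\Zh^R$ has no zero coordinate at any place and is bad at only finitely many primes. Then $x$ lies in exactly one cell. Indeed, the primes dividing $Q$ must be those that divide $2q$ or at which $x$ is bad. The valuations of $x$ at these primes determine $u$, and then $b$ is determined too. So the cells partition $\cB\times\Zh^R$ up to a set that is null for both $\rho$ and $\rho_Y$.

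On $\Omega_{u,b}$ we have $x\equiv ub\md q$ and $\chi_{i,v}(x_v)=\chi_{i,v}(ub)$ for $v\mid Q\infty$. Hence a cell contributes nothing to $\rho(U)$ or $\rho_Y(U)$ unless $ub\equiv a\md q$ and $ub\in K_v$ for all $v\mid Q\infty$. We keep only the cells with these properties, all of which lie in $U$.

\subsection{Comparison on a cell}
By \eqref{e:local}, at $\lambda$-almost every point of the cell all symbols at primes $p\nmid Q$ are trivial, so $\chi_i$ equals the number $\epsilon_i$ of Proposition \ref{p:cell}. The primes dividing $Q$ contribute $(Q/\phi(Q))^rQ^{-R}\pr u^{-1}$ to the $\lambda$-measure of the cell, and each other prime contributes $w_p$. Thus
\begin{equation}\label{e:cell}
\rho(\Omega_{u,b})=\vol(\cB)\frac{w(Q)}{\pr u}\prod_{i=1}^r(1+\epsilon_i).
\end{equation}
The $\nu\in K$ with $(\nu/Y,\nu)\in\Omega_{u,b}$ are exactly the vectors $um$ counted in Proposition \ref{p:cell}, with $y_j=z_jY/|u_j|$. Therefore, if $\pr u\leq L^{3r+3}$, then for any fixed $C$
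\begin{equation}\label{e:compare}
\rho_Y(\Omega_{u,b})=\rho(\Omega_{u,b})+O\Big(\frac{w(Q)}{\pr u}L^{-1/2}+L^{r-C}\Big).
\end{equation}

\subsection{Summation over the cells}
Each $u$ has at most $\phi(Q)^R$ cells, so there are $L^{O_r(1)}$ cells with $\pr u\leq L^{3r+3}$. Take $C$ large in terms of $r$. By \eqref{e:wQ} and \eqref{e:rankin}, the errors in \eqref{e:compare} add up to $O(qL^{-1/2})$.

The cells belonging to a larger $u$ have total $\rho$-measure $O(1/\pr u)$, by \eqref{e:cell} and \eqref{e:wQ}. They contain at most $Y^R/\pr u$ points $(\nu/Y,\nu)$ with $\nu\in K$, since $\nu_j/u_j$ is a positive integer not exceeding $Y/|u_j|$. By \eqref{e:rankin}, their contribution to either measure is
\[
\ll L^r\sum_{\substack{u\in\mathcal U\\\pr u>L^{3r+3}}}\frac1{\pr u}\ll\frac qL.
\]
This proves Theorem \ref{t:equi}.\qed

\section{Circle method}\label{s:circle}

This section shows that the systems of interest are tame. It is not used in the proof of Theorem \ref{t:tame}. Implied constants may depend on $F$, and $\eta>0$ may decrease from line to line. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance to the nearest integer vector.

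\subsection{Strong Hardy--Littlewood systems}
Put $I(\gamma)=\int_{[-1,1]^n}\e(\gamma\cdot F^\natural(t))\dd t$. Property (b) of Definition \ref{d:tame} follows from
\begin{equation}\label{e:Itail}
\int_{|\gamma|>H}|I(\gamma)|\dd\gamma\ll H^{-\eta}\qquad(H\geq1).
\end{equation}
Indeed, by Fourier inversion the density is then the continuous function $\fJ(y)=\int I(\gamma)\e(-\gamma\cdot y)\dd\gamma$. It satisfies $\fJ(y)-\fJ(y')\ll H|y-y'|+H^{-\eta}$ for all $H\geq1$, so it is H\"older continuous.

According to \cite[Definition 2.2]{DLS}, the system $F$ is \emph{strong Hardy--Littlewood} if
\[
G(\theta)\ll q(\theta)^{-R-1-\eta},\qquad I(\gamma)\ll(1+|\gamma|)^{-R-\eta},
\]
and, uniformly in $\nu$,
\begin{equation}\label{e:HL}
\mathcal R_X(\nu)=X^{n-dR}\big(\fJ(\nu/X^d)\fS(\nu)+O(X^{-\eta})\big),
\end{equation}
whenever $[-1,1]^n$ is replaced in $I$, $\fJ$ and $\mathcal R_X$ by a sub-box with sides at most $1$.

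\begin{lemma}\label{l:strong}
A strong Hardy--Littlewood system is tame.
\end{lemma}

\begin{proof}
Cut $[-1,1]^n$ into $2^n$ unit cubes. The first two bounds give (a) and \eqref{e:Itail}. For (c), sum \eqref{e:HL} over the cubes and over $|\nu|\ll X^d$; the overlaps of the cubes account for $O(X^{n-1})$ points $t$.
\end{proof}

\subsection{Degree one}\label{s:linear}
A linear system need not satisfy the above bound for $I(\gamma)$, as $F=(T_1,\ldots,T_R)$ shows. So we treat this case directly.

\begin{lemma}\label{l:linear}
If $d=1$, $n>R$ and $F^\natural$ is non-singular, then $F$ is tame.
\end{lemma}

\begin{proof}
After a substitution in $\mathrm{GL}_n(\Z)$ the cube becomes a convex polytope $\Pi$, and $F(t',t'')=Mt'+F(0)$, where $M$ is an $R\times R$ integer matrix with $\det M\neq0$. Only finitely many $G(\theta)$ are non-zero, which gives (a). On $\Z^R$, the function $\fS$ is $|\det M|$ times the indicator function of $F(0)+M\Z^R$. Moreover
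\[
\fJ(y)=|\det M|^{-1}\vol\{t'':(M^{-1}y,t'')\in\Pi\}.
\]
By the Brunn--Minkowski inequality each set $\{\fJ>s\}$ with $s>0$ is convex, so its boundary meets $O(H^{R-1})$ cubes of the grid. Integrating over $s$ gives (b) with $\eta=1$. Counting lattice points in a slice of $X\Pi$ gives
\[
\mathcal R_X(\nu)=X^{n-R}\fJ\big((\nu-F(0))/X\big)\fS(\nu)+O(X^{n-R-1}).
\]
Sum over $|\nu|\ll X$. By (b) with $H=X$, removing the shift by $F(0)$ costs $O(X^{n-1})$ in total. This proves (c).
\end{proof}

\subsection{Higher degree}\label{s:higher}
Now suppose that $d\geq2$, that $F^\natural$ is non-singular, and that
\[
\kappa:=(n-R)/2^d>dR.
\]
This range, and the repulsion method that reaches it, are due to Rydin Myerson \cite{RM1,RM2}. For $d\geq4$ the paper \cite{RM2} assumes that the system is generic, and \cite{DLS} refers to his lecture notes for the removal of that assumption. We have not seen those notes, so we give a proof. It uses shifts with prime denominator, and we claim no priority for it; see also the mention of his ``$p$-adic repulsion'' in \cite[\S1]{Ye}.

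For $z=(z_1,\ldots,z_{d-1})\in(\Z^n)^{d-1}$ let $M(z)$ be the $n\times R$ integer matrix with entries $\partial_{z_1}\cdots\partial_{z_{d-1}}\partial F_j/\partial T_i$, where $\partial_{z_k}$ is the derivative along $z_k$. Weyl's inequality \cite[Lemmas 2.1--2.4]{Bi} states that
\begin{equation}\label{e:weyl}
\Big|X^{-n-\delta}\sum_{t\in\Z^n\cap\cB}\e(\beta\cdot F(t)+P(t))\Big|^{2^{d-1}}\ll_\delta\frac{\#\{|z|\leq B:\|M(z)\beta\|<B^{d-1}X^{-d}\}}{B^{(d-1)n}}
\end{equation}
for $\delta>0$, $1\leq B\leq X$, $\beta\in\R^R$, any box $\cB\subset[-X,X]^n$, and any real polynomial $P$ of degree less than $d$. (Terms of lower degree disappear in the differencing; compare \cite[\S3.1]{RM1}.)

Let $S(\beta)=\sum_{|t|\leq X}\e(\beta\cdot F(t))$. For $\xi=(\theta,\gamma)\in(\Q/\Z)^R\times\R^R$ put $|\xi|=\max(q(\theta),|\gamma|)$. Fix a small $\delta>0$, take $X$ large, and define subsets of $(\R/\Z)^R$ by
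\[
\mathfrak M(H)=\{\theta+\gamma X^{-d}:|\xi|\leq H\},\qquad E_B=\{\beta:|S(\beta)|>X^{n+2\delta}B^{-\kappa}\}.
\]

\begin{lemma}\label{l:repel}
There is $C_0=C_0(F)\geq1$ such that for $1\leq B\leq X$ we have
\[
E_B\subset\mathfrak M(C_0B^{(d-1)R})\qquad\text{and}\qquad\vol(E_B)\ll(B^{d-1}X^{-d})^R.
\]
\end{lemma}

\begin{proof}
Let $V$ be the cone defined by $\operatorname{rank}M(z)<R$. The matrix $M(t,\ldots,t)$ is $(d-1)!$ times the transposed Jacobian of $F^\natural$ at $t$. So the $(d-2)n+R$ equations $z_1=\cdots=z_{d-1}$, $F^\natural(z_1)=0$ cut $V(\mathbb C)$ down to the origin, and $\dim V_{\Q}\leq(d-2)n+R$. By Noether normalisation, some integral linear map to $\mathbb A^{(d-2)n+R}$ is finite on $V$ once finitely many primes are inverted. Its fibres on $V(\mathbb F_\ell)$ then have bounded size for all large primes $\ell$.

Choose a prime $\ell$ between $\frac12X^dB^{1-d}$ and $X^dB^{1-d}$. Since $\ell\geq X/2\geq B/2$, only $O(B^{(d-2)n+R})$ of the $|z|\leq B$ reduce into $V(\mathbb F_\ell)$. Consequently, if a sum over $t$ as in \eqref{e:weyl} is $\gg X^{n+2\delta}B^{-2\kappa}$ in size, then there is $|z|\leq B$ with
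\begin{equation}\label{e:z}
\|M(z)\beta\|<B^{d-1}X^{-d}\leq1/\ell\qquad\text{and}\qquad M(z)\text{ of rank }R\text{ modulo }\ell.
\end{equation}

This applies to each $\beta\in E_B$. If $q$ is a non-zero $R\times R$ minor of $M(z)$, then $|q|\ll B^{(d-1)R}$, and Cramer's rule gives $\|q\beta\|\ll B^{(d-1)R}X^{-d}$. This is the first claim.

Next suppose that $\beta_0$ and $\beta_0+a/\ell$ both lie in $E_B$, where $a\in\Z^R$. We have
\[
S(\beta_0+a/\ell)\overline{S(\beta_0)}=\sum_{|s|\leq2X}\ \sum_{|t|,|t+s|\leq X}\e\Big(\frac a\ell\cdot F(t)+\beta_0\cdot\big(F(t)-F(t+s)\big)\Big),
\]
so one of the inner sums is $\gg X^{n+4\delta}B^{-2\kappa}$ in size. Hence \eqref{e:z} holds for $\beta=a/\ell$, which forces $a\equiv0\md\ell$. The $\ell^R$ translates $E_B+a/\ell$ are therefore disjoint, and $\vol(E_B)\leq\ell^{-R}$.
\end{proof}

\begin{proposition}\label{p:higher}
If $d\geq2$, $n>d2^dR+R$ and $F^\natural$ is non-singular, then $F$ is tame.
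\end{proposition}

\begin{proof}
Put $H=X^{1/(2R+4)}$ and define $B_0$ by $C_0B_0^{(d-1)R}=H$, so that $E_{B_0}\subset\mathfrak M(H)$. Splitting the values of $|S|$ dyadically and using Lemma \ref{l:repel}, we find for small enough $\delta$ that
\begin{equation}\label{e:minor}
\begin{split}
\int_{\beta\notin\mathfrak M(H)}|S(\beta)|\dd\beta
&\ll X^{n+2\delta}\Big(X^{-\kappa}+\sum_{\substack{B=2^jB_0\leq X\\ j\geq0}}B^{-\kappa}(B^{d-1}X^{-d})^R\Big)\\
&\ll X^{n-dR+2\delta}B_0^{dR-\kappa}\ll X^{n-dR}H^{-\eta}.
\end{split}
\end{equation}

We integrate over $\xi$ using counting measure in $\theta$ and Lebesgue measure in $\gamma$. The set $|\xi|\leq2H$ has measure $O(H^{2R+1})$ and maps injectively onto $\mathfrak M(2H)$. On it, the phase $\gamma\cdot F(t)X^{-d}$ has gradient $O(H/X)$ and differs from $\gamma\cdot F^\natural(t/X)$ by $O(H/X)$. Splitting $t$ into classes modulo $q(\theta)$ therefore gives
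\begin{equation}\label{e:major}
X^{-n}S(\theta+\gamma X^{-d})=G(\theta)I(\gamma)+O(H^2/X),
\end{equation}
and the error integrates to $O(1/H)$.

The $\xi$ with $H<|\xi|\leq2H$ map outside $\mathfrak M(H)$. By \eqref{e:minor} and \eqref{e:major}, the integral of $|G(\theta)I(\gamma)|$ over them is $O(H^{-\eta})$. This statement no longer involves $X$ and holds for all large $H$, so dyadic summation gives
\begin{equation}\label{e:tail}
\int_{|\xi|>H}|G(\theta)I(\gamma)|\dd\xi\ll H^{-\eta}.
\end{equation}
Restricting to $|\gamma|\leq1$ gives (a), because $I$ is continuous and $I(0)\neq0$. Restricting to $\theta=0$ gives \eqref{e:Itail}, and hence (b). Finally, inserting \eqref{e:minor}--\eqref{e:tail} into $\mathcal R_X(\nu)=\int S(\beta)\e(-\beta\cdot\nu)\dd\beta$ gives \eqref{e:HL} uniformly in $\nu$. Summing over $|\nu|\ll X^d$ gives (c).
\end{proof}

\section{Proofs of the main theorems}

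\subsection{Proof of Theorem \ref{t:tame}}
We may assume that $X$ is large. Put $Y=X^d$, $L=\log Y$ and $H=L^{1/(4R+6)}$, and regard $\fJ\fS$ as a function on $\Omega=\R^R\times\Zh^R$. By property (c),
\begin{equation}\label{e:transfer}
N_\alpha(X)=\sum_{\nu\in K}\mathcal R_X(\nu)=\frac{X^n}{(d\pi\log X)^r}\int_\Omega\fJ\fS\dd\rho_Y+O(X^{n-\eta}).
\end{equation}

Cover the support of $\fJ$ by $O(H^R)$ half-open cubes $\mathcal C$ of the grid $H^{-1}\Z^R$. Each set $\mathcal C\times\Zh^R$ has $\rho$-measure $O(H^{-R})$. By Theorem \ref{t:equi} with $q=1$, the same holds for $\rho_Y$. Replace $\fJ$ on each cube by one of its values there, and truncate $\fS$ to the terms with $q(\theta)\leq H$. By (a) and (b), this changes the integral of $\fJ\fS$ against either measure by $O(H^{-\eta})$.

The new function is a linear combination, with bounded coefficients, of the indicator functions of $O(H^{2R+1})$ sets $\mathcal C\times(a+q\Zh^R)$ with $q\leq H$. Applying Theorem \ref{t:equi} to each of them, we obtain
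\begin{equation}\label{e:limit}
\int_\Omega\fJ\fS\dd\rho_Y-\int_\Omega\fJ\fS\dd\rho\ll H^{-\eta}+H^{2R+2}L^{-1/2}\ll L^{-\eta/(8r+6)}.
\end{equation}

It remains to identify the constant. Let $\fS_p$ be the part of the series $\fS$ in which $q(\theta)$ is a power of $p$, including $\theta=0$. The $G(\theta)$ occurring in it are the Fourier coefficients of the image under $F$ of Haar measure on $\Z_p^n$, so $\fS_p$ is the density of that image. Thus
\[
\int\fJ\prod_{i\in\cA}\chi_{i,\infty}\dd\lambda_\infty=\sigma_\infty(\cA),\qquad
\int\fS_p\prod_{i\in\cA}\chi_{i,p}\dd\lambda_p=\frac{\sigma_p(\cA)}{(1-1/p)^r}.
\]
By \eqref{e:local} and \eqref{e:wp}, the second integral is $1+O(p^{-2}+\sup|\fS_p-1|)$. These errors are summable by (a), so the Euler products converge absolutely. By (a) and the Chinese remainder theorem, $\prod_{p\leq T}\fS_p$ tends to $\fS$ uniformly as $T\to\infty$. Expanding $\prod_i(1+\chi_i)$ and using dominated convergence, we conclude that
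\[
\int_\Omega\fJ\fS\dd\rho=\sum_{\cA}\int_\Omega\fJ\fS\prod_{i\in\cA}\chi_i\dd\lambda
=\sum_\cA\sigma_\infty(\cA)\prod_p\frac{\sigma_p(\cA)}{(1-1/p)^r}=(d\pi)^r\sigma(\alpha).
\]
Together with \eqref{e:transfer} and \eqref{e:limit}, this proves \eqref{e:main}.\qed

\subsection{Proof of Theorem \ref{t:main}}
With $R=2r$ the hypothesis on $n$ reads $n>d2^dR+R$. So $F$ is tame, by Lemma \ref{l:linear} if $d=1$ and by Proposition \ref{p:higher} if $d\geq2$, and Theorem \ref{t:tame} applies.\qed

\end{document}
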